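\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,hyperref}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\Ppoly}{\mathsf{P}/\mathrm{poly}}
\newcommand{\MIS}{\textsc{MIS}}
\newcommand{\Col}{\textsc{Coloring}}

\title{Nearly Optimal Learning-Augmented Algorithms for\\ Independent Set and Graph Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider independent sets and colorings when each vertex carries one noisy prediction of its label in a fixed optimal solution, better than a random guess by only $\eps$. For maximum independent set, Braverman, Dharangutte, Shah, and Wang [APPROX 2024] gave an $\widetilde O(\sqrt\Delta/\eps)$-approximation on graphs of maximum degree $\Delta$ and asked whether it can be beaten. We answer this question. In an $n$-vertex graph with independence number $\alpha$, we find an independent set of size $\Omega(\max\{n/\Delta,\ \eps^2\alpha^2/n\})$ in near-linear time. Unless $\NP\subseteq\Ppoly$, this size cannot be improved by a polynomial factor in any regime where $\Delta$, $\alpha$ and $1/\eps$ are fixed powers of $n$. In the worst case the ratio $\sqrt\Delta/\eps$ has the optimal exponent, assuming only $\NP\ne\RP$. Coloring turns out to be far easier. We color every $k$-colorable graph with $O(k\eps^{-2}\log n)$ colors, and the exponent of $\eps$ is optimal. For constant $k$ and $\eps$, we use only $2^{O(\log^*n)}$ colors. The algorithms are built on the noise-inverting decoder that Dong, Peng, Vakilian, Velusamy, and Xu used for streaming CSPs.
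\end{abstract}

\section{Introduction}
Maximum Independent Set (\MIS) and Graph Coloring (\Col) are the standard examples of problems that admit almost no approximation. For every $\gamma>0$, it is NP-hard to approximate either of them within a factor $n^{1-\gamma}$~\cite{Has99,FK98,Zuc07}. Coloring remains difficult even under a very strong promise: the known polynomial-time algorithms use $n^{\Omega(1)}$ colors on $3$-colorable graphs (see~\cite{KMS98,KTY24} and the recent account in~\cite{FMW26}).

\emph{Learning-augmented algorithms} try to get around such barriers by using hints about the solution. In the model of \emph{$\eps$-accurate predictions}~\cite{CdGLP24,GMM25}, every vertex comes with one label that is slightly biased toward its label in a fixed optimal solution. The labels are independent across vertices, and asking twice returns the same answer. Most work in this model concerns \textsc{Max-Cut} and other constraint satisfaction problems (CSPs), where the aim is to improve a constant ratio.

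The closest work to ours is that of Braverman, Dharangutte, Shah, and Wang~\cite{BDSW24}. They showed that such predictions give an $\widetilde O(\sqrt\Delta/\eps)$-approximation for \MIS\ on graphs of maximum degree $\Delta$. They left open whether this ratio can be beaten with the same oracle, and they had no lower bound in this model.

Our starting point is a recent paper of Dong, Peng, Vakilian, Velusamy, and Xu~\cite{DPVVX26} on estimating the value of a CSP in a stream. Instead of following the predictions, they \emph{invert the noise}, which gives an unbiased decoder for statistics of the hidden solution. They control its variance with a degree threshold that moves as the algorithm proceeds, and they enumerate all assignments to a small exceptional set. Their decoder outputs a number, which need not be the value of any solution one can construct.

In this paper, we apply the decoder to neighborhoods and use it to \emph{construct} solutions. Together with our lower bounds, this determines what $\eps$-accurate predictions can achieve for \MIS\ and for \Col, up to factors of $n^{o(1)}$.

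\subsection{Our results}
For \MIS, the prediction at each vertex correctly reports membership in a fixed maximum independent set with probability $1/2+\eps$. We write $\alpha$ for the size of that set.

\begin{theorem}\label{thm:mis}
Let $\eps\in(0,\frac12]$ and $\delta\in(0,1)$. There is an algorithm that, given a graph with $n$ vertices, $m$ edges and maximum degree $\Delta$, together with $\eps$-accurate predictions, runs in time $O((n+m)\log^2n)$ and with probability at least $1-\delta$ outputs an independent set of size at least
\[
\max\left\{\frac n{\Delta+1},\ \ \Omega\!\left(\delta^4\cdot\frac{\eps^2\alpha^2}{n}\right)\right\}.
\]
\end{theorem}

For constant $\delta$ and $\Delta\ge1$, the approximation ratio is therefore $O(\min\{\alpha\Delta/n,\ n/(\eps^2\alpha)\})$. The geometric mean of these two terms is $\sqrt\Delta/\eps$. The next theorem shows that both terms are necessary.

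\begin{theorem}\label{thm:mis-hard}
Fix $\gamma>0$, $\eps_0\in(0,\frac12)$ and $\mu\ge0$, and let $\eps=\eps_0n^{-\mu}$. Consider polynomial-time algorithms that receive $\eps$-accurate predictions and must succeed with probability at least $1/2$.
\begin{enumerate}
\item[(1)] If $\mu<1/2$ and $\NP\ne\RP$, no such algorithm approximates \MIS\ within a factor $(\sqrt n/\eps)^{1-\gamma}$. In particular, none achieves the ratio $(\sqrt\Delta/\eps)^{1-\gamma}$.
\item[(2)] Let $a\in(0,1)$, $d\in(0,1]$ and $b=\max\{1-d,\ 2a-1-2\mu\}$, and suppose that $b+\gamma<a$. Unless $\NP\subseteq\Ppoly$, no such algorithm finds an independent set of size $n^{b+\gamma}$ in all large graphs with $\Delta\le n^d$ and $\alpha\ge n^a$.
\end{enumerate}
\end{theorem}

When $\Delta=n^d$ and $\alpha=n^a$, the size guaranteed by Theorem~\ref{thm:mis} is $\Theta(n^b)$. So the exponent $b$ is optimal for every choice of the three parameters.

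For \Col, the prediction at each vertex is its color in a fixed proper $k$-coloring with probability $\eps$, and is a uniformly random color otherwise.

\begin{theorem}\label{thm:col}
Let $\eps\in(0,1]$, $\delta\in(0,1)$ and $2\le k\le n$. Given a graph and $\eps$-accurate predictions for a proper $k$-coloring of it, one can compute a proper coloring with the following number of colors:
\begin{enumerate}
\item[(1)] for every $k$, with probability at least $1-\delta$, at most $O(k\eps^{-2}\log(n/\delta))$ colors, by a deterministic algorithm that makes $O(k(n+m))$ arithmetic operations;
\item[(2)] for constant $k$, with probability $1-O(1/n)$, at most $2^{O(\log^*n)}\cdot\eps^{-2}\log(2/\eps)$ colors, in polynomial time.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:col-hard}
Fix $\gamma>0$ and $\mu\in(0,\frac12]$, and let $\eps=n^{-\mu}$. Unless $\NP=\RP$, no polynomial-time algorithm with $\eps$-accurate predictions for an optimal coloring approximates \Col\ within a factor $\eps^{-2+\gamma}$ with probability at least $1/2$.
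\end{theorem}

\textbf{Comparison to previous learning-augmented algorithms.}
Theorems~\ref{thm:mis} and~\ref{thm:mis-hard} answer the question of~\cite{BDSW24}. Their ratio $\sqrt\Delta/\eps$ cannot be improved polynomially in the worst case. However, the worst case occurs only when $\alpha$ is near $n/(\eps\sqrt\Delta)$, and we obtain the optimal exponent on both sides of that value. For example, if $\alpha=\Omega(n)$, our ratio is $O(1/\eps^2)$ regardless of the degree. We also remove the logarithmic factors from their bound, although only for constant success probability. Aamand et al.~\cite{ACGSW25} obtained a ratio for \MIS\ that depends only on $\eps$ in a stronger model, where each \emph{edge} supplies independent predictions for its endpoints. Theorem~\ref{thm:mis-hard} shows that this is impossible with one prediction per vertex. We know of no earlier work on \Col\ with $\eps$-accurate predictions.

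\textbf{Comparison to previous classical algorithms.}
Without predictions, \MIS\ and \Col\ have the same threshold $n^{1-o(1)}$. Predictions of constant accuracy separate them: the threshold becomes $n^{1/2+o(1)}$ for \MIS, while \Col\ has an $O(\log n)$-approximation. For $3$-colorable graphs, the number of colors drops from $n^{\Omega(1)}$ to $2^{O(\log^*n)}$, which is less than any fixed iterate of the logarithm.

\subsection{Related work}
\textbf{Noisy predictions.}
The model was introduced for \textsc{Max-Cut} and CSPs by Cohen-Addad et al.~\cite{CdGLP24} and by Ghoshal, Makarychev, and Makarychev~\cite{GMM25}. Both papers estimate neighborhood sums from rescaled predictions, and the second proves hardness results under exponential-time assumptions. Noisy labels have also been used for clustering~\cite{GLNS22} and for exact exponential algorithms~\cite{BDS26}. A different line of work measures performance by the number or weight of wrong predictions, for independent sets~\cite{AEPV25} and for online coloring~\cite{ABM24}.

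\textbf{Borrowed techniques.}
Besides the ideas from~\cite{DPVVX26} described above, we use the following. One round of our \MIS\ algorithm contains, in essence, the filter of~\cite{BDSW24}. Our first coloring algorithm combines exponential potentials for load balancing~\cite{AAFPW97} with the betting view of forecasting~\cite{VTS05}. Our second one uses the shattering method from the algorithmic local lemma~\cite{Bec91,Alo91}, and a simulation of weak channels of a kind familiar from differential privacy~\cite{KOV15}.

\section{Preliminaries}
\textbf{Notation.}
Let $G=(V,E)$ be a simple graph with $n\ge2$ vertices. We write $N(v)$ for the set of neighbors of $v$, and $N^j[S]$ for the set of vertices within distance $j$ of $S$. The independence number is $\alpha(G)$ and the chromatic number is $\chi(G)$. We treat arithmetic on real numbers as exact. Appendix~\ref{app} states the published results that we use.

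\subsection{Problem definitions}
\begin{problem}[\MIS\ with predictions]
A maximum independent set $I$ of $G$ is fixed but hidden. The algorithm receives $G$ and independent labels $Y_v\in\{-1,1\}$, where $\Pr[Y_v=1]$ is $\frac12+\eps$ for $v\in I$ and $\frac12-\eps$ for $v\notin I$. It must output a large independent set.
\end{problem}

\begin{problem}[\Col\ with predictions]
A proper coloring $\sigma^*:V\to[k]$ is fixed but hidden. The algorithm receives $G$, $k$ and independent labels $Y_v\in[k]$, where $\Pr[Y_v=c]=\frac{1-\eps}k+\eps\,\one[c=\sigma^*(v)]$. It must output a proper coloring with few colors.
\end{problem}

In both problems the algorithm knows $\eps$, and its guarantee must hold for every choice of the hidden solution.

\textbf{Decoders.}
Inverting the two noise channels gives
\[
Z_v=\frac12+\frac{Y_v}{4\eps}\qquad\text{and}\qquad
Z_v(c)=\frac1\eps\left(\one[Y_v=c]-\frac{1-\eps}k\right).
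\]
The first is the one-literal decoder of~\cite{DPVVX26}, and the second is its $k$-ary analogue. Direct calculation gives the following.

\begin{fact}\label{fact:dec}
For \MIS, $\E[Z_v]=\one[v\in I]$ and $|Z_v|\le1/(2\eps)$. For \Col, $\E[Z_v(c)]=\one[\sigma^*(v)=c]$, and $Z_v(c)$ lies in an interval of length $1/\eps$ that contains $0$. If $c\ne\sigma^*(v)$, then $\E[Z_v(c)^2]\le1/(k\eps^2)$.
\end{fact}

\section{Technical overview}
For a set $S$ of vertices, $\sum_{u\in S}Z_u$ estimates $|S\cap I|$ without bias and with standard deviation $O(\sqrt{|S|}/\eps)$. A vertex of $I$ has no neighbor in $I$. So we may discard any vertex whose neighborhood decodes to a value well above the noise. If degrees are at most $D$, the surviving vertices have $O(\sqrt D/\eps)$ neighbors in $I$ on average.

\textbf{A moving degree threshold.}
Counting the same edges from the other end, a typical vertex of $I$ now has degree $O((n/\alpha)\sqrt D/\eps)$. If this is much less than $D$, we can delete all vertices of degree above $D/2$ and repeat. Progress stalls only near $D=n^2/(\eps\alpha)^2$, where the greedy algorithm finds $n/D=\eps^2\alpha^2/n$ vertices. The difficulty is that the surviving set depends on the predictions. Each round therefore reads only a random fraction $q$ of them and discards the vertices it has read. A small $q$ suffices away from the critical scale, so the rates have a small sum.

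\textbf{Coloring by betting.}
A coloring algorithm cannot discard vertices. Instead, it assigns each vertex to one of $k$ classes \emph{before} reading its prediction. For every later vertex $w$ and every color $c$, it keeps a weight that bets on the statement ``no neighbor of $w$ has true color $c$''. The bets are sized so that the total weight does not grow in expectation. On the other hand, the weight of $w$ with its true color grows exponentially in the number of neighbors placed in that class. So the true color of $w$ is never overloaded, and $w$ always has a class available.

\textbf{Constantly many colors.}
If degrees are at most $\Delta$, a vertex needs only $O(\log\Delta)$ neighbors to rule out one color with error probability $\Delta^{-\Omega(1)}$. This splits the graph into constantly many parts of degree $O(\log\Delta)$. The errors leave an exceptional set with components of logarithmic size, which we color by enumeration. We repeat this $O(\log^*n)$ times.

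\textbf{The lower bounds.}
The quantity $\eps^2\alpha^2/n$ is the squared signal-to-noise ratio of the decoded value $\sum_vZ_v$. We replace each vertex of a hard instance by a clique, in which the hidden solution picks a random vertex. The likelihood ratio of the predictions on a clique is then an affine function of its decoded value. When the signal-to-noise ratio is bounded, the predictions can be replaced by pure noise.

\section{Our algorithm for \MIS}
\paragraph{Overview.}
Algorithm~\ref{alg:mis} takes a guess $\hat\alpha$ for $\alpha$ and aims for an independent set of size $s$. It maintains a set $U$ such that, at the start of the round with threshold $D$, the graph $G[U]$ has maximum degree at most $D$ and no prediction in $U$ has been read.

\begin{algorithm}[ht]
\caption{Finding an independent set with predictions}\label{alg:mis}
\begin{algorithmic}[1]
\Require Graph $G$, $\eps$-accurate predictions, $\delta\in(0,1)$, a guess $\hat\alpha$
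\State $s\gets\frac12(\delta/160)^4\,\eps^2\hat\alpha^2/n$, \ $U\gets V$
\For{$D=2^{\lceil\log_2n\rceil},\dots,4,2,1$, as long as $U\ne\emptyset$}
\If{$|U|\ge2sD$} \Return a maximal independent set of $G[U]$\label{ln:ret}\EndIf
\State $q\gets2\big(|U|/(\eps\hat\alpha\sqrt D)\big)^{1/2}$, \ $\tau\gets\sqrt D/(q\eps)$
\State Put each vertex of $U$ in $R$ independently with probability $q$, and read the predictions in $R$.
\State $\widetilde k_v\gets\frac1q\sum_{u\in N(v)\cap R}Z_u$ for each $v\in U$
\State $W\gets\{v\in U\setminus R:\widetilde k_v\le\tau\}$
\State $U\gets\{v\in W:|N(v)\cap W|\le D/2\}$\label{ln:deg}
\EndFor
\State \Return $U$
\end{algorithmic}
\end{algorithm}

\subsection{Key properties}
We first bound the sampling rates. In particular, each $q$ is a valid probability.

\begin{lemma}\label{lem:rates}
In every execution, the values of $q$ sum to at most $\delta/6$.
\end{lemma}
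\begin{proof}
Let $D^*=n/(2s)$. A round that passes Line~\ref{ln:ret} has $|U|\le\min\{n,2sD\}$, and hence
\[
\frac{|U|}{\sqrt D}\le\sqrt{2sn}\cdot\min\left\{\frac{D^*}D,\frac D{D^*}\right\}^{1/2}.
\]
Since $\sqrt{2sn}=(\delta/160)^2\eps\hat\alpha$, we get $q\le\frac{\delta}{80}\min\{D^*/D,D/D^*\}^{1/4}$. The sum over all powers of two is at most $\frac\delta{80}\cdot\frac2{1-2^{-1/4}}<\frac{13\delta}{80}<\frac\delta6$.
\end{proof}

\begin{lemma}\label{lem:loss}
Suppose $\hat\alpha\le\alpha$. Condition on the history before a round that passes Line~\ref{ln:ret}. The expected number of vertices of $I$ that leave $U$ in this round is at most $3q\alpha$.
\end{lemma}
\begin{proof}
The history involves no prediction in $U$, so these predictions are still independent and have their original distributions. For $v\in U$, let $k_v=|N(v)\cap U\cap I|$. The estimate $\widetilde k_v$ is a sum of at most $D$ independent terms $\one[u\in R]Z_u/q$. By Fact~\ref{fact:dec},
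\[
\E[\widetilde k_v]=k_v\qquad\text{and}\qquad\mathrm{Var}[\widetilde k_v]\le\frac D{q\eps^2}=q\tau^2.
\]
A vertex $v\in I\cap U$ can leave in three ways. First, it lies in $R$ with probability $q$. Second, since $k_v=0$, Chebyshev's inequality gives $\Pr[\widetilde k_v>\tau]\le q$. These two ways cost at most $2q\alpha$ in expectation.

The third way is Line~\ref{ln:deg}. We claim that $k_w\Pr[w\in W]\le2\tau$ for every $w\in U$. This is clear if $k_w\le2\tau$. Otherwise, Chebyshev's inequality gives
\[
k_w\Pr[\widetilde k_w\le\tau]\le k_w\cdot\frac{q\tau^2}{(k_w/2)^2}\le2q\tau\le2\tau.
\]
Counting edges from both ends,
\[
\E\Big[\sum_{v\in I\cap W}|N(v)\cap W|\Big]\le\E\Big[\sum_{w\in W}k_w\Big]\le2\tau|U|.
\]
So the expected number of vertices of $I$ removed in Line~\ref{ln:deg} is at most
\[
\frac{4\tau|U|}D=\frac{4|U|}{q\eps\sqrt D}=q\hat\alpha\le q\alpha.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mis}}
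\begin{proof}
Run Algorithm~\ref{alg:mis} for every power of two $\hat\alpha\le n$. Output the largest of the resulting sets and a maximal independent set of $G$, which has size at least $n/(\Delta+1)$. Every run returns an independent set, because after the round with $D=1$ the graph $G[U]$ has no edges. There are $O(\log n)$ runs of $O(\log n)$ rounds, and each round takes linear time.

Consider the run with $\alpha/2<\hat\alpha\le\alpha$, in which $s=\Omega(\delta^4\eps^2\alpha^2/n)$ and $s\le\alpha/2$. By Lemmas~\ref{lem:rates} and~\ref{lem:loss}, the expected number of vertices of $I$ that ever leave $U$ is at most $\delta\alpha/2$. So with probability at least $1-\delta$, at most $\alpha/2$ of them leave. Assume this event. If the run returns in Line~\ref{ln:ret}, its output has size at least $|U|/(D+1)\ge|U|/(2D)\ge s$. Otherwise its output contains at least $\alpha/2\ge s$ vertices of $I$.
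\end{proof}

\section{Our algorithms for \Col}
Section~\ref{sec:anyk} proves part (1) of Theorem~\ref{thm:col}, and Section~\ref{sec:constk} proves part (2).

\subsection{Arbitrary $k$}\label{sec:anyk}
\paragraph{Overview.}
Order the vertices arbitrarily, and let $N^+(v)$ be the set of later neighbors of $v$. Algorithm~\ref{alg:col} puts each vertex $v$ in a class $c_v\in[k]$ that contains fewer than $D$ of its earlier neighbors. If it never fails, greedy coloring uses at most $D$ colors in each class, and so at most $kD$ in total. The \emph{load} $\ell_{w,c}$ counts the earlier neighbors of $w$ placed in class $c$ so far.

\begin{algorithm}[ht]
\caption{Coloring a $k$-colorable graph with predictions}\label{alg:col}
\begin{algorithmic}[1]
\Require Graph $G$, $k$, $\eps$-accurate predictions, $\delta\in(0,1)$
\State $\lambda\gets\eps^2/16$, \ $D\gets\lfloor(4/\lambda)\ln(4n^2k/\delta^2)\rfloor+1$
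\State $\phi_{w,c}\gets1$ and $\ell_{w,c}\gets0$ for all $w\in V$, $c\in[k]$
\For{each vertex $v$ in order}
\State $A_v\gets\{c:\ell_{v,c}<D\}$; \textbf{fail} if $A_v=\emptyset$
\State $W_c\gets\sum_{w\in N^+(v)}\phi_{w,c}$ for each $c\in A_v$
\State Choose $c_v\in A_v$ minimizing $W_c$, and increase $\ell_{w,c_v}$ by $1$ for each $w\in N^+(v)$.
\If{$N^+(v)\ne\emptyset$}
\For{each $c\in A_v$}
\State $b_c\gets\lambda W_{c_v}/W_c$, \ $g_c\gets\frac{b_c}{2k}+\frac\lambda2\one[c=c_v]$
\State $\phi_{w,c}\gets\phi_{w,c}\cdot\big(1+g_c-b_cZ_v(c)\big)$ for each $w\in N^+(v)$
\EndFor
\EndIf
\EndFor
\State \Return the greedy coloring of each class, with a separate palette for each class
\end{algorithmic}
\end{algorithm}

\subsubsection{Key properties}
The choice of $c_v$ gives $0<b_c\le\lambda$. Hence $0<g_c\le\lambda\le1/16$ and $|b_cZ_v(c)|\le\lambda/\eps\le1/16$, so all weights stay positive.

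For the analysis, stop the process just before it handles the first vertex $v$ with $\sigma^*(v)\notin A_v$, if there is one. This is a stopping time, because $A_v$ depends only on earlier predictions. Given those predictions, $Z_v(c)$ is the only random quantity in the step for $v$. Steps with $N^+(v)=\emptyset$ change no weight or load, so we ignore them.

\begin{lemma}\label{lem:total}
In the stopped process, $\Phi=\sum_{w,c}\phi_{w,c}$ is a supermartingale.
\end{lemma}
\begin{proof}
In the step for $v$ we have $\sigma^*(v)\in A_v$, and $W_cb_c=\lambda W_{c_v}$ for every $c\in A_v$. By Fact~\ref{fact:dec}, the expected change in $\Phi$ is
\[
\sum_{c\in A_v}W_c\big(g_c-b_c\one[c=\sigma^*(v)]\big)=\lambda W_{c_v}\left(\frac{|A_v|}{2k}+\frac12-1\right)\le0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:true}
Fix $w\in V$ and let $c=\sigma^*(w)$. In the stopped process, $\Psi_w=\exp(\lambda\ell_{w,c}/4)/\phi_{w,c}$ is a supermartingale.
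\end{lemma}
\begin{proof}
The step for $v$ changes $\Psi_w$ only if $w\in N^+(v)$ and $c\in A_v$. In that case $\sigma^*(v)\ne c$, since $\sigma^*$ is proper. Let $x=g_c-b_cZ_v(c)$, so that $|x|\le1/8$. By Fact~\ref{fact:dec}, $\E[x]=g_c$ and
\[
\E[x^2]\le g_c^2+\frac{b_c^2}{k\eps^2}\le\frac{g_c}{16}+\frac{b_c}{16k}\le\frac{3g_c}{16},
\]
where we used $b_c\le\eps^2/16$ and $b_c/k\le2g_c$. Since $1/(1+x)\le1-x+2x^2$ for $|x|\le1/8$,
\[
\E\left[\frac1{1+x}\right]\le1-\frac{g_c}2\le\exp\left(-\frac\lambda4\one[c=c_v]\right).
\]
The numerator of $\Psi_w$ is multiplied by exactly $\exp(\frac\lambda4\one[c=c_v])$, which proves the lemma.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:col}(1)}
\begin{proof}
Initially $\Phi=nk$ and $\sum_w\Psi_w=n$. By Lemmas~\ref{lem:total} and~\ref{lem:true} and Markov's inequality, with probability at least $1-\delta$ the stopped process ends with
\[
\Phi\le2nk/\delta\qquad\text{and}\qquad\sum_w\Psi_w\le2n/\delta.
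\]
Assume this event, and suppose that the process was stopped at a vertex $v$. Then $\ell_{v,\sigma^*(v)}\ge D$, so
\[
e^{\lambda D/4}\le\Psi_v\cdot\phi_{v,\sigma^*(v)}\le4n^2k/\delta^2.
\]
This contradicts the choice of $D$. Therefore $\sigma^*(v)\in A_v$ for every $v$, and the algorithm does not fail. It uses $kD=O(k\eps^{-2}\log(n/\delta))$ colors, and the step for $v$ takes $O(k(1+|N^+(v)|))$ operations.
\end{proof}

\subsection{Constant $k$}\label{sec:constk}
In this subsection, hidden constants may depend on $k$.

\paragraph{Overview.}
Algorithm~\ref{alg:split} reduces the maximum degree from $\Delta$ to less than $D=\lceil C\beta^{-2}\ln\Delta\rceil$, using $k$ independent $\beta$-accurate prediction vectors. Put $\theta=\beta^2/(32k^2)$. We fix $C=C(k)\ge50$ so large that, for all $\Delta\ge2$,
\begin{equation}\label{eq:C}
e^{\theta D}\ge2ek\,\Delta^{5k+7}.
\end{equation}
We write $Z^t_u(c)$ for the decoder of the $t$-th vector, with $\beta$ in place of $\eps$.

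\begin{algorithm}[ht]
\caption{One level of degree reduction}\label{alg:split}
\begin{algorithmic}[1]
\Require Graph of maximum degree at most $\Delta$, and $k$ independent $\beta$-accurate prediction vectors
\State Mark every vertex $v$ active, and give it the list $L(v)=[k]$.
\For{$t=1,\dots,k$, and each $L\subseteq[k]$ of size $k-t+1$}
\State Among the active vertices with list $L$, choose a maximal edge set $\Gamma$ with all degrees at most $D$.
\State Deactivate those of these vertices that have $\Gamma$-degree less than $D$, and call this set $V_L$.
\For{each vertex $v$ with list $L$ that is still active}
\State $\widetilde k_v(c)\gets\sum_{u\in\Gamma(v)}Z^t_u(c)$ for $c\in[k]$, where $\Gamma(v)$ is the set of its $D$ neighbors in $\Gamma$
\State Delete from $L(v)$ a color $c\in L$ that maximizes $\widetilde k_v(c)$.
\EndFor
\EndFor
\State \Return the parts $V_L$ and the \emph{exceptional set} $X$ of vertices that are still active
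\end{algorithmic}
\end{algorithm}

There are fewer than $2^k$ parts. By maximality, every edge inside $V_L$ belongs to $\Gamma$, so each part induces a graph of maximum degree less than $D$.

\subsubsection{Key properties}
We first show that one prediction vector can be split into several weaker ones.

\begin{lemma}\label{lem:split}
Let $r\ge1$ and $\beta\le\eps/(kr)$. From $\eps$-accurate predictions one can sample, in time $k^{O(r)}n$, a family of $r$ independent $\beta$-accurate prediction vectors for the same coloring.
\end{lemma}
\begin{proof}
Let $P_c$ be the distribution on $[k]^r$ of $r$ independent $\beta$-accurate labels for a vertex of color $c$. Let $\bar P$ be the average of the $P_c$. For all $c,c'$, pointwise,
\[
P_c\ge\left(\frac{1-\beta}{1-\beta+k\beta}\right)^rP_{c'}\ge(1-k\beta)^rP_{c'}\ge(1-\eps)P_{c'}.
\]
Hence $\sum_cZ_v(c)P_c=(P_{Y_v}-(1-\eps)\bar P)/\eps$ is nonnegative and has total mass one. Sample the new labels of $v$ from it, independently for each $v$. Averaged over $Y_v$, their distribution is $\sum_c\E[Z_v(c)]P_c=P_{\sigma^*(v)}$.
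\end{proof}

Call a vertex $v$ \emph{faulty in round $t$} if it computes $\widetilde k_v$ in that round and, for some $c$, the value $\widetilde k_v(c)$ differs by at least $D/(4k)$ from the number of vertices of true color $c$ in $\Gamma(v)$. Let $F_t$ be the set of such vertices. The sets $\Gamma(v)$ of round $t$ are determined by the earlier rounds. Conditioned on those rounds, Hoeffding's inequality and~\eqref{eq:C} give
\begin{equation}\label{eq:fault}
\Pr[v\in F_t]\le2k\exp\left(-\frac{\beta^2D}{8k^2}\right)=2ke^{-4\theta D}\le e^{-3\theta D}.
\end{equation}
The next lemma charges exceptional vertices to nearby faults.

\begin{lemma}\label{lem:charge}
For every vertex set $S$, we have $|X\cap S|\le3^k\sum_{t=1}^k|F_t\cap N^k[S]|$.
\end{lemma}
\begin{proof}
Let $B_t$ be the set of vertices that are active after round $t$ and whose list misses their true color. Then $B_0=\emptyset$ and $B_k=X$.

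Consider $v\in B_t\setminus(B_{t-1}\cup F_t)$, and let $L$ be its list before round $t$. In that round $v$ deleted $\sigma^*(v)$. No neighbor of $v$ has this color and $v$ is not faulty, so $\widetilde k_v(\sigma^*(v))<D/(4k)$. By the deletion rule, $\widetilde k_v(c)<D/(4k)$ for all $c\in L$. Thus each color of $L$ is the true color of fewer than $D/(2k)$ vertices of $\Gamma(v)$. All vertices of $\Gamma(v)$ had the list $L$, so more than $D/2$ of them lie in $B_{t-1}$.

Each vertex belongs to at most $D$ of the sets $\Gamma(v)$ in round $t$. So $S$ contains at most $2|B_{t-1}\cap N^1[S]|$ such vertices $v$, and
\[
|B_t\cap S|\le|F_t\cap S|+3|B_{t-1}\cap N^1[S]|.
\]
The lemma follows by induction on $t$.
\end{proof}

\begin{lemma}\label{lem:shatter}
If the input of Algorithm~\ref{alg:split} has at most $n$ vertices, then with probability $1-O(n^{-4})$ every connected component of the graph induced by $X$ has $O(\beta^{-2}\log n)$ vertices.
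\end{lemma}
\begin{proof}
Distances are measured in the input graph, where a ball of radius $i$ has at most $\Delta^{i+1}$ vertices. Call a set $P$ \emph{spread} if its pairwise distances exceed $2k+2$ and it becomes connected when we join all pairs at distance at most $4k+5$. By Fact~\ref{fact:count}, there are at most $n(e\Delta^{4k+6})^i$ spread sets of size $i$.

If $K$ is a component of the graph induced by $X$, let $P$ be a maximal subset of $K$ whose pairwise distances exceed $2k+2$. Then $K\subseteq N^{2k+2}[P]$, and $P$ is spread because $K$ is connected. Put $j=\lceil3\ln n/(\theta D)\rceil$. We treat large and small spread sets separately.

\emph{Large spread sets.}
A spread set of size at least $j$ contains one of size exactly $j$. If such a set lies in $X$, then by Lemma~\ref{lem:charge} each of its points is within distance $k$ of a vertex that is faulty in some round. There are at most $(k\Delta^{k+1})^j$ ways to choose these vertices and rounds. The chosen vertices have disjoint neighborhoods, so the faults chosen in one round are independent given the earlier rounds. By~\eqref{eq:C} and~\eqref{eq:fault}, the probability that $X$ contains a spread set of size $j$ is at most
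\[
n\big(ek\Delta^{5k+7}e^{-3\theta D}\big)^j\le ne^{-2\theta Dj}\le n^{-5}.
\]

\emph{Small spread sets.}
For each $i<j$ there are at most $ne^{\theta Di}\le n^4$ spread sets of size $i$, and so at most $n^5$ in total. Fix one of them, $P$, and let $Q=N^{3k+2}[P]$. Then $|Q|\le|P|\Delta^{3k+3}$, and $|P|\le3\ln n$ because $\theta D\ge1$. Condition on the rounds before round $t$. Each label of round $t$ affects at most $D$ fault events. Theorem~\ref{thm:finner}, \eqref{eq:fault} and~\eqref{eq:C} give
\[
\E\big[e^{\theta|F_t\cap Q|}\big]\le\big(1+e^{-2\theta D}\big)^{|Q|/D}\le e^{|P|}\le n^3.
\]
Hence $|F_t\cap Q|\le12\theta^{-1}\ln n$ except with probability $n^{-9}$. By a union bound, this holds for all such $P$ and all $t$ except with probability $kn^{-4}$.

Outside the two failure events, every component $K$ lies in $N^{2k+2}[P]$ for a spread set $P$ of size less than $j$. Lemma~\ref{lem:charge} then gives $|K|\le3^k\cdot k\cdot12\theta^{-1}\ln n$.
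\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:col}(2)}
\begin{proof}
Let $J-1$ be the number of applications of $y\mapsto2\ln y$ needed to bring $\ln n$ to at most $9$. Then $J=O(\log^*n)$. Put $\beta=\eps/(k^2J)$, and use Lemma~\ref{lem:split} to obtain $kJ$ independent $\beta$-accurate prediction vectors in polynomial time. Put $A=C\beta^{-2}$, $\Delta_0=n$ and $\Delta_{i+1}=\lceil A\ln\Delta_i\rceil$.

Start with the single part $V$. At level $i=0,\dots,J-1$, there are at most $2^{ki}$ parts, each inducing maximum degree at most $\Delta_i$. Run Algorithm~\ref{alg:split} with $k$ unused prediction vectors on the disjoint union of the graphs induced by these parts. Remove the exceptional set, and intersect the old parts with the new ones to get the parts of the next level. With probability $1-O(1/n)$, the conclusion of Lemma~\ref{lem:shatter} holds at every level.

We color the exceptional vertices of each level and each part with their own palette. Cut each of their components into $O(\beta^{-2})$ pieces of at most $\lceil\log_2n\rceil$ vertices. Each piece is $k$-colorable, and enumeration finds a $k$-coloring of it in polynomial time. Let the first pieces of all components share $k$ colors, the second pieces share $k$ other colors, and so on. Over all levels and parts, this uses $O(J2^{kJ}\beta^{-2})$ colors.

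The final parts are colored greedily, with $2^{kJ}(\Delta_J+1)$ colors in total. To bound $\Delta_J$, let $y_i=\ln\Delta_i$ and $y^*=2\ln(2A)$. Then $y^*\ge9$, so $2\ln y^*\le y^*$. Since $\Delta_{i+1}\le2Ay_i$, we have $y_{i+1}\le\max\{y^*,2\ln y_i\}$. By the choice of $J$, it follows that $y_{J-1}\le y^*$, and hence $\Delta_J\le2Ay^*=O(\beta^{-2}\log(2/\beta))$. Substituting the value of $\beta$ gives $2^{O(\log^*n)}\eps^{-2}\log(2/\eps)$ colors in all.
\end{proof}

\section{Hardness: Proofs of Theorems~\ref{thm:mis-hard} and~\ref{thm:col-hard}}
We reduce from the gap problems of Theorem~\ref{thm:zuck}. Each reduction runs the assumed algorithm on labels generated without knowledge of the hidden solution.

\subsection{Key properties}
\begin{fact}\label{fact:cs}
Let $P$ have likelihood ratio $\Lambda$ with respect to $P_0$. If a randomized procedure succeeds with probability $\rho$ on inputs drawn from $P$, then it succeeds with probability at least $\rho^2/\E_{P_0}[\Lambda^2]$ on inputs drawn from $P_0$.
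\end{fact}
This is the Cauchy--Schwarz inequality applied to $\rho=\E_{P_0}[\Lambda\cdot\one[\text{success}]]$.

For a graph $H$ on $h$ vertices, let $H[M]$ be obtained by replacing each vertex with a clique of size $M$, called its \emph{cloud}, and each edge with a complete bipartite graph between the two clouds. This graph has $hM$ vertices, and $\alpha(H[M])=\alpha(H)$. Any independent set of $H[M]$ projects to an independent set of $H$ of the same size.

Given a maximum independent set of $H$, choose one uniformly random vertex from each of its clouds. The result is a maximum independent set of $H[M]$. Let $P_H$ be the distribution of the predictions for this random set. Let $P_0$ be the distribution in which all labels are independent and equal $1$ with probability $\frac12-\eps$. It does not depend on the edges of $H$.

\begin{lemma}\label{lem:hide}
For $\eps<1/2$, the likelihood ratio $\Lambda$ of $P_H$ with respect to $P_0$ satisfies
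\[
\E_{P_0}[\Lambda^2]\le\exp\left(\frac{16\eps^2h}{(1-4\eps^2)M}\right).
\]
\end{lemma}
\begin{proof}
Under $P_0$, the decoders $Z_v$ are independent, with mean $0$ and variance $\nu=(1-4\eps^2)/(16\eps^2)$. Putting $v$ in the hidden set multiplies the likelihood by $\frac{1+2\eps}{1-2\eps}$ if $Y_v=1$, and by the inverse of this if $Y_v=-1$. In both cases the factor equals $1+Z_v/\nu$. So the likelihood ratio on a chosen cloud is
\[
1+\frac1{M\nu}\sum_{v\text{ in the cloud}}Z_v,
\]
whose second moment is $1+1/(M\nu)$. The ratio $\Lambda$ is a product of at most $h$ independent factors of this form.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mis-hard}}
In both parts, a \emph{yes-graph} is a graph $H$ on $h$ vertices with $\alpha(H)\ge h^{1-\zeta}$, and $h$ is large. Finding an independent set of size at least $h^\zeta$ certifies that a graph is not a no-instance of the first problem in Theorem~\ref{thm:zuck}.

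\begin{proof}[Proof of part (1)]
We may assume $\gamma<1$. Let $\zeta=\gamma/3$, $M=\lceil h^{(1-2\mu)/(1+2\mu)}\rceil$ and $n=hM$. Then $h=\Theta(n^{1/2+\mu})=\Theta(\sqrt n/\eps)$ and $\eps^2h/M=O(1)$.

Suppose that an algorithm achieves the ratio $(\sqrt n/\eps)^{1-\gamma}=O(h^{1-\gamma})$, and let $H$ be a yes-graph. On $H[M]$ with labels from $P_H$, the algorithm finds $\Omega(h^{\gamma-\zeta})\ge h^\zeta$ independent vertices with probability at least $1/2$. By Fact~\ref{fact:cs} and Lemma~\ref{lem:hide}, it does so with constant probability on labels from $P_0$, which we can generate ourselves. This solves an NP-hard problem with one-sided error, so $\NP=\RP$.
\end{proof}

\begin{proof}[Proof of part (2)]
Decreasing $\gamma$ only strengthens the claim, so assume $\gamma<1-a$. Put
\[
\zeta=\gamma/4,\qquad t=b+3\zeta,\qquad u=a-b-2\zeta,\qquad w=1-a-\zeta.
\]
The numbers $t,u,w$ are positive and sum to $1$. Let $T=\lceil h^{t/u}\rceil$, $M=\lceil h^{w/u}\rceil$ and $n=ThM$. Then $T=\Theta(n^t)$, $h=\Theta(n^u)$ and $M=\Theta(n^w)$. Comparing exponents, for large $h$ we have
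\begin{align*}
hM&\le n^d, &&\text{since }1-t\le d-3\zeta,\\
Th^{1-\zeta}&\ge n^a, &&\text{since }t+u-\zeta u=a+\zeta(1-u),\\
Th^\zeta&\le n^{b+\gamma}, &&\text{since }t+\zeta u<b+4\zeta,\\
\eps^2h/M&=o(1), &&\text{since }u-w-2\mu=(2a-1-2\mu)-b-\zeta\le-\zeta.
\end{align*}

Suppose that the algorithm in the statement exists, and let $\mathcal S$ be any nonempty set of yes-graphs on $[h]$. Draw $H_1,\dots,H_T$ independently and uniformly from $\mathcal S$. Let $G$ be the disjoint union of the graphs $H_i[M]$, with labels drawn independently from the distributions $P_{H_i}$. Then $G$ has maximum degree at most $n^d$ and $\alpha(G)\ge n^a$. So with probability at least $1/2$, the algorithm outputs an independent set of size at least $Th^\zeta$. For a uniformly random index $i$, the output therefore has at least $h^\zeta$ vertices in $H_i[M]$ with probability at least $1/(2T)$.

Now draw the labels of the $i$-th copy from $P_0$ instead. Apply Fact~\ref{fact:cs} and Lemma~\ref{lem:hide} conditioned on $i$ and on all the graphs, and then average using Jensen's inequality. The success probability remains at least $1/(8T^2)$.

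In this experiment, $H_i$ is independent of the index $i$, the other graphs, all the labels, and the coins of the algorithm. Fix these to their best values. We obtain a circuit of size polynomial in $h$ that finds an independent set of size at least $h^\zeta$ for at least a $1/(8T^2)$ fraction of the graphs in $\mathcal S$.

Start with $\mathcal S$ equal to the set of all yes-graphs, remove the graphs that the circuit handles, and repeat. There are at most $2^{h^2}$ graphs on $[h]$, so $8T^2h^2$ circuits handle all yes-graphs. Running all of them and checking their outputs decides the gap problem. Hence $\NP\subseteq\Ppoly$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:col-hard}}
\begin{proof}
We may assume $\gamma<1$. Let $\zeta=\gamma/8$, and let $H$ be an instance of the second problem in Theorem~\ref{thm:zuck}, with $h$ large. Put $k=\lfloor h^\zeta\rfloor$ and $n=\lceil(hk)^{1/(2\mu)}\rceil$. Then $n\ge h+k$ and $hk\le\eps^{-2}\le2hk$. Let $G$ consist of $H$, a disjoint clique of size $k$, and isolated vertices, with $n$ vertices in total.

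Suppose $\chi(H)\le h^\zeta$, so that $\chi(G)=k$. Given true predictions, the assumed algorithm colors $G$, with probability at least $1/2$, using at most
\[
k(2hk)^{1-\gamma/2}\le2h^{1-2\zeta}\le h^{1-\zeta}
\]
colors. We can generate true predictions for the clique and the isolated vertices. On $H$ we use uniformly random labels instead. For one vertex $v$, the likelihood ratio of a true prediction with respect to a uniform label is $1-\eps+\eps k\one[Y_v=\sigma^*(v)]$. Its second moment is $1+(k-1)\eps^2$. The second moment over all of $H$ is therefore at most $\exp(hk\eps^2)\le e$.

By Fact~\ref{fact:cs}, we obtain a proper coloring of $H$ with at most $h^{1-\zeta}$ colors with probability at least $1/(4e)$. No such coloring exists in a no-instance, so $\NP=\RP$.
\end{proof}

\section{Conclusion}
With $\eps$-accurate predictions, the largest independent set that can be found efficiently has size $\max\{n/\Delta,\eps^2\alpha^2/n\}$, and the best ratio for coloring is $\min\{n,\eps^{-2}\}$, both up to factors of $n^{o(1)}$ and under the stated complexity assumptions. Our results leave the following finer questions open.
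\begin{enumerate}
\item Our lower bounds for \MIS\ have $\Delta$ polynomial in $n$. Is the ratio $\Delta^{1/2-o(1)}$ also NP-hard when $\Delta$ is a large constant?
\item Our hard instances have many maximum independent sets, and the oracle describes a random one. Do better ratios become possible when the optimum is promised to be unique?
\item For constant $k$ and $\eps$, do $O(1)$ colors suffice? For general $k$, can the factor $\log n$ in Theorem~\ref{thm:col}(1) be removed?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{ACGSW25} A. Aamand, J. Y. Chen, S. Gollapudi, S. Silwal, and H. Wu. Improved approximations for hard graph problems using predictions. ICML 2025.
\bibitem{Alo91} N. Alon. A parallel algorithmic version of the local lemma. \emph{Random Structures \& Algorithms}, 2(4), 1991.
\bibitem{ABM24} A. Antoniadis, H. Broersma, and Y. Meng. Online graph coloring with predictions. ISCO 2024.
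\bibitem{AEPV25} A. Antoniadis, M. Eli\'a\v{s}, A. Polak, and M. Venzin. Approximation algorithms for combinatorial optimization with predictions. ICLR 2025.
\bibitem{AAFPW97} J. Aspnes, Y. Azar, A. Fiat, S. Plotkin, and O. Waarts. On-line routing of virtual circuits with applications to load balancing and machine scheduling. \emph{J. ACM}, 44(3), 1997.
\bibitem{Bec91} J. Beck. An algorithmic approach to the Lov\'asz local lemma. I. \emph{Random Structures \& Algorithms}, 2(4), 1991.
\bibitem{BDS26} T. Belova, Y. Dementiev, and D. Sagunov. Learning augmented exact exponential algorithms. arXiv:2606.18807, 2026.
\bibitem{BCKL13} C. Borgs, J. Chayes, J. Kahn, and L. Lov\'asz. Left and right convergence of graphs with bounded degree. \emph{Random Structures \& Algorithms}, 42(1), 2013.
\bibitem{BDSW24} V. Braverman, P. Dharangutte, V. Shah, and C. Wang. Learning-augmented maximum independent set. APPROX/RANDOM 2024.
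\bibitem{CdGLP24} V. Cohen-Addad, T. d'Orsi, A. Gupta, E. Lee, and D. Panigrahi. Learning-augmented approximation algorithms for maximum cut and related problems. NeurIPS 2024.
\bibitem{DPVVX26} Y. Dong, P. Peng, A. Vakilian, S. Velusamy, and X. Xu. Learning-augmented streaming algorithms for approximating Boolean Max-CSPs. arXiv:2610.19460, 2026.
\bibitem{FMW26} Y. Fei, D. Minzer, and S. Wang. On the hardness of 4-to-1 games with perfect completeness. arXiv:2610.12378, 2026.
\bibitem{FK98} U. Feige and J. Kilian. Zero knowledge and the chromatic number. \emph{J. Comput. Syst. Sci.}, 57(2), 1998.
\bibitem{Fin92} H. Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.}, 20(4), 1992.
\bibitem{GLNS22} B. Gamlath, S. Lattanzi, A. Norouzi-Fard, and O. Svensson. Approximate cluster recovery from noisy labels. COLT 2022.
\bibitem{GMM25} S. Ghoshal, K. Makarychev, and Y. Makarychev. Constraint satisfaction problems with advice. SODA 2025.
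\bibitem{Has99} J. H{\aa}stad. Clique is hard to approximate within $n^{1-\epsilon}$. \emph{Acta Math.}, 182, 1999.
\bibitem{KOV15} P. Kairouz, S. Oh, and P. Viswanath. The composition theorem for differential privacy. ICML 2015.
\bibitem{KMS98} D. Karger, R. Motwani, and M. Sudan. Approximate graph coloring by semidefinite programming. \emph{J. ACM}, 45(2), 1998.
\bibitem{KTY24} K. Kawarabayashi, M. Thorup, and H. Yoneda. Better coloring of 3-colorable graphs. STOC 2024.
\bibitem{VTS05} V. Vovk, A. Takemura, and G. Shafer. Defensive forecasting. AISTATS 2005.
\bibitem{Zuc07} D. Zuckerman. Linear degree extractors and the inapproximability of max clique and chromatic number. \emph{Theory of Computing}, 3, 2007.
\end{thebibliography}

\appendix
\section{Additional technical preliminaries}\label{app}
\begin{theorem}[\cite{Has99,FK98,Zuc07}]\label{thm:zuck}
For every $\zeta\in(0,\frac12)$, the following promise problems on graphs $H$ with $h$ vertices are NP-hard:
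\begin{enumerate}
\item[(1)] distinguishing $\alpha(H)\ge h^{1-\zeta}$ (yes) from $\alpha(H)<h^\zeta$ (no);
\item[(2)] distinguishing $\chi(H)\le h^\zeta$ (yes) from $\chi(H)>h^{1-\zeta}$ (no).
\end{enumerate}
\end{theorem}

\begin{theorem}[Hoeffding's inequality]
If $S$ is a sum of $D$ independent random variables, each confined to an interval of length $\ell$, then $\Pr[|S-\E[S]|\ge x]\le2\exp(-2x^2/(D\ell^2))$ for all $x>0$.
\end{theorem}

\begin{theorem}[Finner's inequality~\cite{Fin92}]\label{thm:finner}
Let $f_1,\dots,f_r$ be nonnegative functions of a family of independent random variables. If each variable affects at most $D$ of the functions, then $\E[\prod_if_i]\le\prod_i\E[f_i^D]^{1/D}$.
\end{theorem}

\begin{fact}[see, e.g., \cite{BCKL13}]\label{fact:count}
A graph with at most $n$ vertices and maximum degree at most $\Delta$, where $\Delta\ge1$, has at most $n(e\Delta)^i$ connected vertex sets of size $i$.
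\end{fact}

\end{document}
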